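\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp comparison principle for nonlocal Hamilton-Jacobi equations]{Sharp comparison principle for general nonlocal Hamilton-Jacobi equations with power-like gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
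\maketitle

\noindent\textbf{Abstract}.
We prove a comparison principle for bounded semicontinuous viscosity sub- and supersolutions of nonlocal Hamilton-Jacobi equations with $x$-dependent, possibly degenerate L\'evy measures of any order. The continuity of the measures is expressed through a transport cost which is quadratic below the scale $|x-y|$ and linear above it. The result contains the comparison theorem of Ciomaga, L\^e, Ley and Topp, extends to sublinear gradient terms, and is optimal. For the gradient term $|Du|^m$ and the class of kernels of order $\sigma\in(1,2)$ which are $\theta$-H\"older in $x$, comparison holds exactly when $\theta>\sigma-1$ if $m>1$, exactly when $\theta\ge\sigma-m$ if $m<1$, and for no $\theta\le1$ if $m=1$. We also construct a linear equation with a symmetric Lipschitz kernel that has a continuum of bounded H\"older continuous solutions.

\section{Introduction}

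This paper is concerned with the regularity in $x$ that a family of L\'evy measures must have for the comparison principle to hold. We consider the equation
\begin{equation}\label{eq:HJ}
\lambda u-\I_xu(x)+H(x,Du)=0\quad\text{in }\R^N,
\end{equation}
where $\lambda>0$, the Hamiltonian $H$ is continuous, and
\[
\I_\xi u(x)=\int_{\R^N}\big(u(x+z)-u(x)-\1_B(z)Du(x)\cdot z\big)\,\nu_\xi(dz).
\]
No ellipticity is assumed, and $\nu_x$ may even vanish at some points. The model case is
\begin{equation}\label{eq:model}
\lambda u-\I_xu(x)+|Du|^m=f(x),\qquad m\ge0,
\end{equation}
with $\nu_x(dz)=K(x,z)\,dz$ and, for some $\sigma\in(0,2)$, $\Lambda>0$ and a modulus $\omega$,
\begin{equation}\label{eq:K}
0\le K(x,z)\le\frac{\Lambda}{|z|^{N+\sigma}},\qquad
|K(x,z)-K(y,z)|\le\frac{\Lambda\,\omega(|x-y|)}{|z|^{N+\sigma}}.
\end{equation}
For $m=0$ the equation is linear.
\smallskip

Comparison is classical for operators in L\'evy-It\^o form with Lipschitz jumps \cite{JK06,BI08} and for operators of order less than one \cite{S91}. For general operators of higher order, Mou and \'Swi\k{e}ch \cite{MS15} obtained it when one of the two functions is regular enough; when $m>\sigma$, subsolutions do have some H\"older regularity \cite{BKLT15}. Guillen, Mou and \'Swi\k{e}ch \cite{GMS19} brought optimal transport into the problem, and proved comparison when $x\mapsto\nu_x$ is Lipschitz for a Wasserstein distance. Couplings are also the basis of \cite{DFKN}. Both \cite{GMS19} and \cite{CLLT} single out comparison for general $x$-dependent operators as an important open question.
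\smallskip

The closest result to ours is due to Ciomaga, L\^e, Ley and Topp \cite{CLLT}. They discovered that a superlinear Hamiltonian yields comparison for semicontinuous functions at any order. They assume that the measures are uniformly tight, continuous in total variation away from the origin, and satisfy
\begin{equation}\label{eq:M4}
W_2(\nu_x,\nu_y)(B_\rho)\le o_\rho(1)\,|x-y|^{1/2}.
\end{equation}
In the class \eqref{eq:K} this covers Lipschitz kernels. It already fails for $K=\min(|x|,1)^\theta|z|^{-N-\sigma}$ with $\theta<1$, as one sees by taking $y=0$. In \cite{CLLT2} the same authors prove regularity estimates when the measures depend on $x$ in a Lipschitz way, and show that solutions need not be Lipschitz when the dependence is only H\"older.
\smallskip

Our main result, Theorem~\ref{thm:comp}, replaces \eqref{eq:M4} by a weaker transport condition. It needs neither tightness nor continuity in total variation, and it allows every growth exponent $m\ge0$. Theorem~\ref{thm:sharp} shows that the condition cannot be improved. For $1<\sigma<2$ and $\omega(r)=r^\theta$ with $0<\theta\le1$, it says that comparison holds for all equations \eqref{eq:model}--\eqref{eq:K} if and only if
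\begin{equation}\label{eq:thresholds}
m>1\ \text{ and }\ \theta>\sigma-1,\qquad\text{or}\qquad m<1\ \text{ and }\ \theta\ge\sigma-m.
\end{equation}
Thus a sublinear gradient term can restore comparison, whereas the coercive term $|Du|$ does not. Theorem~\ref{thm:nonuniq} shows that the failure is not an effect of discontinuity. At the endpoint $\theta=\sigma-1$, a weighted fractional Laplacian can give two Lipschitz solutions. Without a gradient term, a symmetric Lipschitz kernel of any order $\sigma>1$ can give infinitely many continuous solutions. For degenerate operators, the general question above therefore has a negative answer.
\smallskip

From \cite{GMS19} we take the coupling of the two measures. From \cite{CLLT} we take the idea of paying for its cost with the gain obtained on multiplying the subsolution by a constant close to $1$. The difference lies in the penalization. A quadratic one charges $|w|^2$ for a mismatch $w$ between two jumps, however large. We use a concave function of $|x-y|$, as in the regularity proofs of \cite{IL90,BCI11,CLLT2}. A mismatch then costs only $\min(|w|^2/|x-y|,|w|)$ times the slope, and the nonlocal difference acts like a drift with a certain modulus of continuity $\ell$. A superlinear Hamiltonian absorbs any such drift. A sublinear one absorbs it under an Osgood condition on a power of $\ell$.

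Costs of this shape are familiar from the Yamada-Watanabe method for equations with jumps \cite{LM11}, and Osgood conditions have been used for local equations, see \cite{Papi}. The counterexamples are in the spirit of the classical ones for non-Lipschitz drifts \cite{CL83} and degenerate stochastic equations \cite{Gir62,Zan02}.
\medskip

Section~\ref{sec:ass} contains the assumptions and the main statements, and Section~\ref{sec:proof} the proof of the comparison principle. Section~\ref{sec:ext} treats the parabolic problem and Wasserstein conditions. Examples are given in Section~\ref{sec:ex} and counterexamples in Section~\ref{sec:cex}. Existence is proved in the appendix.

\section{Assumptions and main results}\label{sec:ass}

\subsection{Notations}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $B=B_1$. The spaces $USC_b$, $LSC_b$ and $BUC$ consist of bounded functions that are upper semicontinuous, lower semicontinuous and uniformly continuous, respectively. Functions in $C_b^2$ are bounded together with their first two derivatives. A \emph{modulus} is a continuous nondecreasing function on $[0,\infty)$ which vanishes at $0$ and is positive elsewhere. We agree that $|p|^0=1$ for all $p$.

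A L\'evy measure is a Borel measure with no mass at $0$ which integrates $\min(1,|z|^2)$. We set
\[
\I[A](x,p,u)=\int_A\big(u(x+z)-u(x)-\1_B(z)\,p\cdot z\big)\,\nu_x(dz),
\]
and omit $[A]$ when $A=\R^N$.

\subsection{Distances between L\'evy measures}

As in \cite{FG10,GMS19}, the origin serves as a reservoir of mass. A \emph{coupling of $\nu$ and $\nu'$ on $B_\rho$} is a positive measure $\gamma$ on $B_\rho\times B_\rho$ whose marginals agree with $\nu$ and $\nu'$ on $B_\rho\setminus\{0\}$. Thus $\int g(z)\,d\gamma(z,z')=\int_{B_\rho}g\,d\nu$ for every $\nu$-integrable $g$ with $g(0)=0$, and likewise in the second variable. The infimum of $\int|z-z'|^p\,d\gamma$ over these couplings is denoted by $W_p^p(\nu,\nu')(B_\rho)$.

\begin{definition}[Transport cost at scale $r$]
For $r>0$, let
\[
c_r(w)=\min\Big(\frac{|w|^2}{r},|w|\Big),\qquad
\D_r(\nu,\nu')=\inf_\gamma\int_{B\times B}c_r(z-z')\,d\gamma(z,z'),
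\]
where $\gamma$ runs over the couplings of $\nu$ and $\nu'$ on $B$.
\end{definition}

\begin{prop}\label{prop:D}
For $1\le p\le2$ and $0\le\rho<1$,
\begin{align}
\D_r(\nu,\nu')&\le r^{1-p}\,W_p^p(\nu,\nu')(B),\label{eq:DWp}\\
\D_r(\nu,\nu')&\le r^{-1}W_2^2(\nu,\nu')(B_\rho)+\int_{B\setminus B_\rho}c_r(z)\,|\nu-\nu'|(dz),\label{eq:DTV}
\end{align}
where the first term on the right of \eqref{eq:DTV} is absent if $\rho=0$.
\end{prop}

\begin{proof}
The first bound follows from $c_r(w)\le(|w|^2/r)^{p-1}|w|^{2-p}$. For the second, complete a coupling on $B_\rho$ in the following way. On $B\setminus B_\rho$, leave $\nu\wedge\nu'$ in place, send $(\nu-\nu')^+$ to the origin, and take $(\nu-\nu')^-$ from the origin.
\end{proof}

\subsection{Assumptions}

We fix $m\ge0$, $r_0\in(0,1)$ and two moduli $\ell,\omega_0$. Below, $x$ and $y$ are any two points with $r:=|x-y|\in(0,r_0]$. The L\'evy measures satisfy:
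\begin{itemize}
\item[(L1)] $C_\nu:=\sup_{\xi}\int\min(1,|z|^2)\,\nu_\xi(dz)<\infty$.
\item[(L2)] $\D_r(\nu_x,\nu_y)\le\ell(r)$.
\item[(L3)] There is a finite positive measure $\pi$ on $B^c\times B^c$, with marginals $\pi_1,\pi_2$, such that
\[
\int\min(|z-z'|,1)\,d\pi\le\ell(r),\qquad
|\nu_x-\pi_1|(B^c)+|\nu_y-\pi_2|(B^c)\le\omega_0(r).
\]
\end{itemize}
Taking $\pi$ on the diagonal, we see that (L3) holds whenever $|\nu_x-\nu_y|(B^c)\le\omega_0(r)$. The conditions on the Hamiltonian are:
\begin{itemize}
\item[(H0)] $\sup_x|H(x,0)|<\infty$.
\item[(H1)] $H(x,\cdot)$ is uniformly continuous on bounded sets, uniformly in $x$, and
\[
|H(x,p)-H(y,p)|\le\ell(r)|p|+\omega_0(r)(1+|p|^m)\quad\text{for all }p.
\]
\item[(H2)] For every $\eta\in(0,1)$ there are $\mu\in[1-\eta,1+\eta]$ and $b>0$ such that
\[
\mu H(x,\mu^{-1}p)-H(x,p)\ge b|p|^m-\eta\quad\text{for all }x,p.
\]
\end{itemize}
One more condition links the two sets of assumptions:
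\begin{itemize}
\item[(O)] Either $m\ge1$, or $m<1$ and $\displaystyle\int_0^1\ell(r)^{-1/(1-m)}\,dr=\infty$.
\end{itemize}
For $m\ge1$, then, no rate is imposed in (L2) and (L3).

\begin{remark}\label{rem:H}
With $m=0$, (H2) holds for every $H$: take $\mu=1$ and $b=\eta$. This covers $H=|p|-f(x)$ with $f\in BUC$. Next let $H=a(x)|p|^m-f(x)$, with $m\ne1$, $a,f\in BUC$ and $\inf|a|>0$. Then
\[
\mu H(x,\mu^{-1}p)-H(x,p)=(\mu^{1-m}-1)\,a(x)|p|^m+(1-\mu)f(x).
\]
So (H0)--(H2) hold with the exponent $m$, on choosing $\mu$ on the side of $1$ where $(\mu^{1-m}-1)a>0$. An example with exponent $1$ is $H=|p|\log(1+|p|)-f(x)$.
\end{remark}

The comparison theorem of \cite{CLLT} assumes (L1), \eqref{eq:M4} for small $\rho$, and
\begin{equation}\label{eq:M23}
\lim_{R\to\infty}\sup_x\nu_x(B_R^c)=0,\qquad|\nu_x-\nu_y|(B_R\setminus B_\rho)\le\omega_{R,\rho}(|x-y|)
\end{equation}
for all $0<\rho<R$. On the Hamiltonian it assumes, for some $m>1$ and $b_m,b_0,R_0>0$,
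\begin{align}
H(y,p+q)-H(x,p)&\le\omega^1(|x-y|)(1+|p|^m)+\omega^2(|q|)(1+|p|^{m-1}),\label{eq:oldH1}\\
\mu H(x,\mu^{-1}p)-H(x,p)&\ge(1-\mu)(b_m|p|^m-b_0).\label{eq:oldH2}
\end{align}
Here $\omega_{R,\rho},\omega^1,\omega^2$ are moduli, $|q|\le1$ in \eqref{eq:oldH1}, and \eqref{eq:oldH2} is required for $|p|\ge R_0$ and $\mu\le1$ close to $1$.

\begin{prop}\label{prop:old}
The assumptions of \cite{CLLT} imply (L1)--(L3), (H1), (H2) and (O).
\end{prop}

\begin{proof}
By \eqref{eq:M23}, for each $\rho>0$ the quantity $|\nu_x-\nu_y|(B_\rho^c)$ tends to $0$ uniformly as $|x-y|\to0$. This gives (L3). By \eqref{eq:DTV} and \eqref{eq:M4},
\[
\D_{|x-y|}(\nu_x,\nu_y)\le o_\rho(1)+|\nu_x-\nu_y|(B_\rho^c).
\]
Letting $|x-y|\to0$ and then $\rho\to0$ gives (L2) for some modulus $\ell$. Conditions (H1) and (O) are clear.

For (H2), write the left side of \eqref{eq:oldH2} as
\[
\mu\big(H(x,\mu^{-1}p)-H(x,p)\big)-(1-\mu)H(x,p).
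\]
Using \eqref{eq:oldH2} for one value $\mu<1$, together with \eqref{eq:oldH1}, we find that $H$ is bounded above on $\{|p|=R_0\}$, hence on $\{|p|\le R_0\}$. On the latter set, the displayed expression is therefore at least $-o(1)$ as $\mu\uparrow1$, uniformly in $x$ and $p$. With \eqref{eq:oldH2}, this gives (H2) with $b=(1-\mu)b_m$.
\end{proof}

\subsection{Main results}

We use the notion of solution of \cite{BI08,CLLT}.

\begin{definition}[Viscosity solution]
A function $u\in USC_b(\R^N)$ is a \emph{subsolution} of \eqref{eq:HJ} if, whenever $0<\delta<1$, $\phi\in C^2(\ovl{B_\delta(x)})$ and $x$ maximizes $u-\phi$ over $B_\delta(x)$, we have, with $p=D\phi(x)$,
\[
\lambda u(x)-\I[B_\delta](x,p,\phi)-\I[B_\delta^c](x,p,u)+H(x,p)\le0.
\]
\emph{Supersolutions} $v\in LSC_b(\R^N)$ are defined with minima and the opposite inequality. A \emph{solution} is both. We say that \emph{comparison holds} if $u\le v$ for every subsolution $u$ and every supersolution $v$.
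\end{definition}

\begin{theorem}[Comparison Principle]\label{thm:comp}
Assume (L1)--(L3), (H1), (H2) and (O). Then comparison holds for \eqref{eq:HJ}.
\end{theorem}

\begin{theorem}[Well-posedness]\label{thm:wp}
If (H0) holds as well, then \eqref{eq:HJ} has exactly one bounded continuous viscosity solution.
\end{theorem}

For a concave modulus $\omega$, let $\K(\sigma,\omega)$ be the class of measurable kernels that satisfy \eqref{eq:K} for some $\Lambda$. Define
\[
\ell_{\sigma,\omega}(r)=\omega(r)\int_r^1s^{-\sigma}\,ds,\qquad0<r<1.
\]

\begin{theorem}[Optimality]\label{thm:sharp}
Let $N\ge1$, $\lambda>0$, $\sigma\in(0,2)$ and $m\ge0$. Let $\omega$ be a concave modulus such that $\ell_{\sigma,\omega}$ is monotone near $0$. Comparison holds for \eqref{eq:model}, for all $K\in\K(\sigma,\omega)$ and all $f\in BUC(\R^N)$, if and only if
\begin{enumerate}[label=(\roman*)]
\item $\lim_{r\to0}\ell_{\sigma,\omega}(r)=0$, in the case $m>1$;
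\item $\int_0^{1/2}\ell_{\sigma,\omega}(r)^{-1}\,dr=\infty$, in the case $m=1$;
\item $\int_0^{1/2}\ell_{\sigma,\omega}(r)^{-1/(1-m)}\,dr=\infty$, in the case $0\le m<1$.
\end{enumerate}
\end{theorem}

If $\sigma>1$ and $\omega(r)=r^\theta$, then $\ell_{\sigma,\omega}$ is comparable to $r^{\theta+1-\sigma}$ near $0$, and we obtain \eqref{eq:thresholds}. If $\sigma<1<m$, every modulus is allowed. For linear equations with Lipschitz kernels, comparison holds throughout the class exactly when $\sigma\le1$.

\begin{theorem}[Non-uniqueness]\label{thm:nonuniq}
Let $N\ge1$, $\lambda>0$ and $\sigma\in(1,2)$.
\begin{enumerate}[label=(\roman*)]
\item For every $m>1$ there are compactly supported functions $0\le k\in C^{0,\sigma-1}(\R^N)$ and $f\in C(\R^N)$ such that
\[
\lambda u+k(x)(-\Delta)^{\sigma/2}u+|Du|^m=f
\]
has two distinct compactly supported Lipschitz solutions.
\item There are $f\in BUC(\R^N)$ and a kernel $K$, even in $z$ and satisfying \eqref{eq:K} with $\omega(r)=r$, such that $\lambda u-\I_xu=f$ has a continuum of bounded H\"older continuous solutions.
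\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sharp} concerns whole classes of kernels, and subclasses such as the uniformly elliptic kernels may behave better. For $0<m\le1$ our counterexamples use non-symmetric kernels and discontinuous functions. We do not determine the thresholds for symmetric kernels in that range, nor whether superlinear coercivity alone can replace (H2).
\end{remark}

\section{Proof of the comparison principle (Theorem~\ref{thm:comp})}\label{sec:proof}

We begin with two preliminary lemmas. The first is well known, compare \cite{CS09}, and removes $\delta$ from the definition of solution.

\begin{lemma}\label{lem:point}
A function $u\in USC_b(\R^N)$ is a subsolution if and only if the following holds. Whenever $\phi$ is $C^2$ near $x$ and $u-\phi$ has a local maximum at $x$, the integral $\I(x,p,u)$ with $p=D\phi(x)$ converges absolutely, and
\[
\lambda u(x)-\I(x,p,u)+H(x,p)\le0.
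\]
The symmetric statement holds for supersolutions.
\end{lemma}

\begin{proof}
The integrand of $\I(x,p,u)$ is at most $C\min(1,|z|^2)$. So this integral exists in $[-\infty,\infty)$ and is the limit of $\I[B_\delta^c](x,p,u)$ as $\delta\to0$. Also $\I[B_\delta](x,p,\phi)\to0$. For a subsolution we obtain the stated inequality, which excludes the value $-\infty$. The converse follows from $\I[B_\delta](x,p,u)\le\I[B_\delta](x,p,\phi)$.
\end{proof}

\begin{lemma}[The penalization]\label{lem:Phi}
Assume (O), and let $A,\kappa,r_1>0$. There are $r_2\in(0,r_1]$ and a concave $\Phi\in C^2([0,\infty))$ such that $\Phi(0)=0$, $\Phi'>0$, $\Phi(r_2)\ge A$ and
\begin{equation}\label{eq:Phi}
\ell(r)\Phi'(r)\le\kappa\,\Phi'(r)^m\quad\text{for }0<r\le r_2.
\end{equation}
\end{lemma}

\begin{proof}
If $m\ge1$, choose $r_2$ with $\ell(r_2)\le\kappa$, and let $\Phi(r)=\max(1,A/r_2)\,r$.

If $m<1$, let $r_2=r_1$ and $G=(\kappa/\ell)^{1/(1-m)}$, which is continuous, positive and nonincreasing on $(0,\infty)$. For $\tau>0$, define $\Phi$ by $\Phi(0)=0$ and
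\[
\Phi'(r)=\frac1\tau\int_{r+\tau}^{r+2\tau}G(s)\,ds.
\]
Then $\Phi$ is $C^2$ and concave, and $G(r+2\tau)\le\Phi'(r)\le G(r)$. The upper bound is \eqref{eq:Phi}. By the lower bound and (O), $\Phi(r_2)\ge A$ for small $\tau$.
\end{proof}

Let $u$ be a subsolution and $v$ a supersolution, and suppose that $M:=\sup(u-v)>0$. Set $\eta=\lambda M/8$. By (H2), there are $\mu,b>0$ such that $|1-\mu|\,\|u\|_\infty\le M/2$ and
\begin{equation}\label{eq:gain}
\mu H(x,\mu^{-1}p)-H(x,p)\ge b|p|^m-\eta\quad\text{for all }x,p.
\end{equation}
The function $\ovl u=\mu u$ is a subsolution for the Hamiltonian $\mu H(x,\mu^{-1}p)$, and $\ovl M:=\sup(\ovl u-v)\ge M/2$. Let $A=\|\ovl u\|_\infty+\|v\|_\infty$, and choose $r_1\le r_0$ with
\begin{equation}\label{eq:r1}
\omega_0(r_1)\le b/2,\qquad(1+2A)\,\omega_0(r_1)\le\eta.
\end{equation}
Let $r_2$ and $\Phi$ be given by Lemma~\ref{lem:Phi} with $\kappa=b/8$. These choices are now fixed.

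For $\eps>0$, write $\br a=(|a|^2+\eps^2)^{1/2}$ and
\[
\Psi(x,y)=\ovl u(x)-v(y)-\Phi(\br{x-y}),\qquad M_\eps=\sup\Psi\ge\ovl M-\Phi(\eps).
\]
We take $\eps$ small enough that $M_\eps>0$. We localize with $\psi(y)=(1+|y|^2)^{1/2}$, which satisfies $|D\psi|\le1$ and $D^2\psi\le I$. For small $\beta>0$, the function $\Psi(x,y)-\beta\psi(y)$ has a positive supremum. Where it is positive, $\br{x-y}<r_2$ and $\beta\psi(y)<A$. Hence the supremum is attained at some $(\ovl x,\ovl y)$. Since $\Psi(\ovl x,\ovl y)\ge\sup(\Psi-\beta\psi)$, we have
\begin{equation}\label{eq:defect}
e_\beta:=M_\eps-\Psi(\ovl x,\ovl y)\to0\quad\text{as }\beta\to0.
\end{equation}
We write $o_\beta(1)$ for quantities that tend to $0$ with $\beta$ when $\eps$ is fixed. Set
\[
a=\ovl x-\ovl y,\quad r=|a|<r_2,\quad L=\Phi'(\br a),\quad p=L\,\frac{a}{\br a},\quad q=-\beta D\psi(\ovl y).
\]
Note that $|p|\le L\le\Phi'(0)$ and $|q|\le\beta$.

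We apply Lemma~\ref{lem:point} to $\ovl u$ at $\ovl x$ and to $v$ at $\ovl y$, and subtract:
\begin{equation}\label{eq:visc}
\lambda\big(\ovl u(\ovl x)-v(\ovl y)\big)+\mu H(\ovl x,\mu^{-1}p)-H(\ovl y,p+q)\le\int g_1\,d\nu_{\ovl x}-\int g_2\,d\nu_{\ovl y}.
\end{equation}
Here
\begin{align*}
g_1(z)&=\ovl u(\ovl x+z)-\ovl u(\ovl x)-\1_B(z)\,p\cdot z,\\
g_2(z)&=v(\ovl y+z)-v(\ovl y)-\1_B(z)\,(p+q)\cdot z
\end{align*}
are integrable for the respective measures. The first term of \eqref{eq:visc} satisfies
\begin{equation}\label{eq:zero}
\lambda\big(\ovl u(\ovl x)-v(\ovl y)\big)\ge\lambda\big(M_\eps-e_\beta+\Phi(\eps)\big)\ge4\eta-o_\beta(1).
\end{equation}
We estimate the other terms in three lemmas. If $r=0$ the two measures coincide, and the proofs apply with $\gamma$ and $\pi$ carried by the diagonal.

\begin{lemma}[Estimate of the Hamiltonian difference]\label{lem:H}
\[
\mu H(\ovl x,\mu^{-1}p)-H(\ovl y,p+q)\ge\frac b2|p|^m-\eta-\omega_0(r)-L\ell(r)-o_\beta(1).
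\]
\end{lemma}

\begin{proof}
By \eqref{eq:gain} and (H1), the left side is at least
\[
b|p|^m-\eta-\ell(r)|p|-\omega_0(r)(1+|p|^m)-|H(\ovl y,p+q)-H(\ovl y,p)|.
\]
The last term is $o_\beta(1)$, because $|p|\le\Phi'(0)$ and $|q|\le\beta$. Finally, $|p|\le L$ and $\omega_0(r)\le b/2$.
\end{proof}

\begin{lemma}[Estimate of the nonlocal difference inside $B$]\label{lem:in}
\[
\int_Bg_1\,d\nu_{\ovl x}-\int_Bg_2\,d\nu_{\ovl y}\le2L\ell(r)+\frac\beta2C_\nu.
\]
\end{lemma}

\begin{proof}
Let $z,z'\in B$ and $w=z-z'$. Compare the values of $\Psi-\beta\psi$ at $(\ovl x,\ovl y)$ and at $(\ovl x+z,\ovl y+z')$, and then use the concavity of $\Phi$:
\begin{align*}
g_1(z)-g_2(z')&\le\Phi(\br{a+w})-\Phi(\br a)-p\cdot w+\frac\beta2|z'|^2\\
&\le L\Big(\br{a+w}-\br a-\frac{a\cdot w}{\br a}\Big)+\frac\beta2|z'|^2.
\end{align*}
The expression in parentheses is at most $2|w|$, since $\br\cdot$ is $1$-Lipschitz. It is also at most $|w|^2/(2\br a)$, since
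\[
\br{a+w}=\big(\br a^2+2a\cdot w+|w|^2\big)^{1/2}\le\br a+\frac{2a\cdot w+|w|^2}{2\br a}.
\]
As $\br a\ge r$, we obtain
\[
g_1(z)-g_2(z')\le2L\,c_r(z-z')+\frac\beta2|z'|^2.
\]
Since $g_1(0)=g_2(0)=0$, we may integrate this against any coupling $\gamma$ of $\nu_{\ovl x}$ and $\nu_{\ovl y}$ on $B$. Taking the infimum in $\gamma$ and using (L1) and (L2), we conclude.
\end{proof}

\begin{lemma}[Estimate of the nonlocal difference outside $B$]\label{lem:out}
\[
\int_{B^c}g_1\,d\nu_{\ovl x}-\int_{B^c}g_2\,d\nu_{\ovl y}\le L\ell(r)+2A\,\omega_0(r)+o_\beta(1).
\]
\end{lemma}

\begin{proof}
For all $x,y$ we have
\[
\ovl u(x)-v(y)\le M_\eps+\Phi\big(\min(\br{x-y},1)\big).
\]
For $\br{x-y}\le1$ this is the definition of $M_\eps$. Otherwise it follows from $M_\eps>0$ and $\Phi(1)\ge A$. On the other hand, $\ovl u(\ovl x)-v(\ovl y)=M_\eps-e_\beta+\Phi(\br a)$. Hence, for $z,z'\in B^c$ and $w=z-z'$, concavity gives
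\[
g_1(z)-g_2(z')\le e_\beta+L\big(\min(\br{a+w},1)-\br a\big)\le e_\beta+L\min(|w|,1).
\]
Integrate this against the measure $\pi$ of (L3), whose mass is at most $C_\nu+\omega_0(r_0)$, and use \eqref{eq:defect}. Since $|g_1|,|g_2|\le2A$ on $B^c$, replacing $\pi_1,\pi_2$ by $\nu_{\ovl x},\nu_{\ovl y}$ costs at most $2A\,\omega_0(r)$.
\end{proof}

We insert \eqref{eq:zero} and the three lemmas in \eqref{eq:visc}, and use \eqref{eq:r1}. The result is
\[
2\eta+\frac b2|p|^m\le4L\ell(r)+o_\beta(1).
\]
For each small $\eps$, choose $\beta$ so that the last term is at most $\eta$. We obtain $r=r_\eps\in[0,r_2]$ such that
\begin{equation}\label{eq:final}
\eta+\frac b2\Big(\frac{r\,\Phi'(\sqrt{r^2+\eps^2})}{\sqrt{r^2+\eps^2}}\Big)^m\le4\,\ell(r)\,\Phi'\big(\sqrt{r^2+\eps^2}\big).
\end{equation}
Let $\eps\to0$ along a sequence for which $r_\eps\to r_*$. If $r_*=0$, the right side of \eqref{eq:final} is at most $4\ell(r_\eps)\Phi'(0)\to0$, which is impossible. If $r_*>0$, then \eqref{eq:final} and \eqref{eq:Phi} give
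\[
\eta+\frac b2\Phi'(r_*)^m\le4\ell(r_*)\Phi'(r_*)\le\frac b2\Phi'(r_*)^m,
\]
which is also impossible. Therefore $u\le v$.\hfill$\Box$

\section{Extensions}\label{sec:ext}

\subsection{Parabolic PIDEs}

Consider
\begin{equation}\label{eq:par}
\partial_tu-\I_xu+H(x,Du)=0\quad\text{in }\R^N\times(0,T).
\end{equation}
Sub- and supersolutions are defined as before, with the time derivative of the test function in place of $\lambda u$. Lemma~\ref{lem:point} remains valid.

\begin{theorem}[Comparison principle for time-dependent problems]
Assume (L1)--(L3), (H0)--(H2) and (O). Let $u\in USC_b(\R^N\times[0,T))$ be a subsolution and $v\in LSC_b(\R^N\times[0,T))$ a supersolution of \eqref{eq:par}. If $u(\cdot,0)\le u_0\le v(\cdot,0)$ for some $u_0\in BUC(\R^N)$, then $u\le v$.
\end{theorem}

\begin{proof}
We first show that the initial inequalities hold uniformly. Let $\phi\in C_b^2$ with $\phi\ge u_0$, and let $C_\phi=1+\sup_x|\I_x\phi(x)-H(x,D\phi(x))|$. Suppose that $u-\phi-C_\phi t-\delta/(T-t)$ has a positive supremum for some $\delta>0$. After subtracting $\beta\psi(x)$, we find a maximum point with $0<\ovl t<T$. Define $e_\beta\to0$ as in \eqref{eq:defect}. Splitting the integral at $\partial B$, the subsolution inequality gives
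\[
C_\phi\le\I_{\ovl x}\phi(\ovl x)+C_\nu(\beta/2+e_\beta)-H\big(\ovl x,D\phi(\ovl x)+\beta D\psi(\ovl x)\big),
\]
which is false for small $\beta$. So $u\le\phi+C_\phi t$. Approximating $u_0$ uniformly, and treating $v$ in the same way, we get
\begin{equation}\label{eq:init}
u(x,t)\le u_0(x)+o_t(1),\qquad v(x,t)\ge u_0(x)-o_t(1),\qquad\text{uniformly in }x.
\end{equation}

Now suppose that $M=\sup(u-v-\delta/(T-t))>0$ for some $\delta>0$, and set $\eta=\delta/(4T^2)$. Choose $\mu,b,r_1,\Phi$ as in Section~\ref{sec:proof}, requiring in addition that $|1-\mu|\,\|u\|_\infty\le M/8$ and that $|u_0(x)-u_0(y)|\le M/8$ for $|x-y|\le r_1$. Let
\[
\Psi=\ovl u(x,t)-v(y,s)-\Phi(\br{x-y})-\frac{\delta}{T-t}-\frac{(t-s)^2}{\tau^2}.
\]
For small $\eps$ and $\beta$, the supremum of $\Psi-\beta\psi(y)$ exceeds $M/2$. Where this function is positive, $t\le T-\delta/A$ and $|t-s|\le\tau\sqrt A$. Fix $\tau$ small, independently of $\eps$ and $\beta$. Then the supremum is attained, and $\ovl t,\ovl s>0$ by \eqref{eq:init}.

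Subtracting the viscosity inequalities gives \eqref{eq:visc}, with its first term replaced by $\delta/(T-\ovl t)^2\ge4\eta$. Lemmas~\ref{lem:H}--\ref{lem:out} apply with the times frozen at $\ovl t$ and $\ovl s$. They lead again to \eqref{eq:final} and to a contradiction.
\end{proof}

\subsection{Guillen-Mou-\'Swi\k{e}ch case}

Suppose that $W_p(\nu_x,\nu_y)(B)\le C|x-y|^\alpha$ for some $p\in[1,2]$ and $1-1/p<\alpha\le1$. By \eqref{eq:DWp}, (L2) holds with $\ell(r)=C^pr^{1-p(1-\alpha)}$. This modulus satisfies (O) whenever $m\ge1$. For $m<1$ it satisfies (O) when $\alpha\ge1-m/p$. The case $m=0$, $\alpha=1$ is the Lipschitz condition of \cite{GMS19}.

\section{Examples}\label{sec:ex}

\subsection{Measures with density}

Let $K\in\K(\sigma,\omega)$. Then (L1) holds, and $|\nu_x-\nu_y|(B^c)\le C\omega(|x-y|)$ gives (L3). For $r=|x-y|\le1/2$, inequality \eqref{eq:DTV} with $\rho=0$ gives
\begin{equation}\label{eq:Dkernel}
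\D_r(\nu_x,\nu_y)\le C\omega(r)\Big(\frac1r\int_0^rs^{1-\sigma}\,ds+\int_r^1s^{-\sigma}\,ds\Big)\le C'\ell_{\sigma,\omega}(r).
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:sharp}]
In each of the cases (i)--(iii), the monotone function $\ell_{\sigma,\omega}$ must be nondecreasing near $0$ and tend to $0$. Hence $C'\ell_{\sigma,\omega}$ agrees near $0$ with a modulus $\ell$. By \eqref{eq:Dkernel} and Remark~\ref{rem:H}, Theorem~\ref{thm:comp} applies, with exponent $m$ in cases (i) and (iii), and with exponent $0$ in case (ii).
\end{proof}

\subsection{Nonlocal operators of variable order}

Let $K(x,z)=|z|^{-N-\sigma(x)}$, where $0<\sigma_1\le\sigma(x)\le\sigma_2<2$ and $\sigma(\cdot)$ is $\theta$-H\"older. By the mean value theorem,
\[
|K(x,z)-K(y,z)|\le C|x-y|^\theta\,\big|\log|z|\big|\,\max\big(|z|^{-N-\sigma_1},|z|^{-N-\sigma_2}\big).
\]
This gives (L3), and \eqref{eq:Dkernel} holds with $\omega(r)=r^\theta$ and any $\sigma\in(\sigma_2,2)$. So for $m\ge1$ it is enough that $\theta>\max(\sigma_2-1,0)$.

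\subsection{L\'evy-It\^o operators}

Let $\nu$ be a L\'evy measure on $B$, possibly singular, with $\nu(B\setminus B_s)\le Cs^{-\sigma}$ for some $\sigma\in(1,2)$. Let $\nu_x$ be the image of $\nu$ under a measurable map $j(x,\cdot)$, with the mass at $0$ removed. Assume that, for some $\alpha\in(0,1]$,
\[
|j(x,z)|\le|z|,\qquad|j(x,z)-j(y,z)|\le C|x-y|^\alpha|z|.
\]
Use the coupling $(j(x,\cdot),j(y,\cdot))_\#\nu$ and split the integral at $s=r^{1-\alpha}$:
\[
\D_r(\nu_x,\nu_y)\le C\big(r^{2\alpha-1}s^{2-\sigma}+r^\alpha s^{1-\sigma}\big)=2C\,r^{1-\sigma(1-\alpha)}.
\]
So (L1)--(L3) and (O) hold if $m\ge1$ and $\alpha>1-1/\sigma$, or if $m<1$ and $\alpha\ge1-m/\sigma$. No invertibility of $j$ and no density for $\nu$ is needed. The exponent $1-1/\sigma$ is smaller than $1/2$, and is the one found in \cite{LM11} for certain one-dimensional stochastic equations.

\section{Counterexamples}\label{sec:cex}

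We shall use two facts repeatedly.
\begin{itemize}
\item By Lemma~\ref{lem:point}, at a point where $u$ is differentiable and $\I_xu(x)$ converges absolutely, the classical inequalities imply the viscosity ones.
\item At a point where no smooth function touches $u$ from above, the subsolution condition is void.
\end{itemize}
Recall also that a concave modulus is subadditive, and that $\omega(tr)\ge t\,\omega(r)$ for $0\le t\le1$.

\subsection{Proof of necessity in Theorem~\ref{thm:sharp}, $m\ne1$}

Write $\ell=\ell_{\sigma,\omega}$. We assume that $\liminf_{r\to0}\ell(r)>0$ if $m>1$, and that $\ell^{-1/(1-m)}$ is integrable at $0$ if $m<1$. Define
\[
d(x,z)=\Big(\frac{|z|}4-\Big|x+\frac z4\Big|\Big)^+,\qquad K(x,z)=\frac{\omega(d(x,z))\,\1_B(z)}{|z|^{N+\sigma}}.
\]
Since $d$ is $1$-Lipschitz in $x$, we have $K\in\K(\sigma,\omega)$. Moreover $\nu_0=0$.

Let $r=|x|>0$. Then $d>0$ exactly when $-x\cdot z>2r^2$, and this forces $|z|>2r$ and $|x+z|>r$. In particular $\nu_x$ is finite. On the set $\{-x\cdot z\ge r|z|/2,\ 8r\le|z|<1\}$,
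\[
d(x,z)=\frac{-x\cdot z/2-r^2}{|z|/4+|x+z/4|}\ge\frac{r|z|/4-r^2}{|z|/2}\ge\frac r4.
\]
Now let $u=U(|x|)$, with $U$ bounded, nondecreasing and $C^1$ on $(0,\infty)$. On the support of $\nu_x$, the integrand of $\I_xu(x)$ is at least $U'(r)(-x\cdot z)/r\ge0$. Hence $\I_xu(x)\ge0$ for all $x\ne0$. For $r\le1/16$,
\begin{equation}\label{eq:drift}
\I_xu(x)\ge c\,\omega(r)\,U'(r)\int_{8r}^1s^{-\sigma}\,ds\ge c_0\,\ell(r)\,U'(r),
\end{equation}
where $c_0>0$ depends only on $N$ and $\sigma$.

There are $r_1\in(0,1/16]$, $t>0$ and a continuous integrable function $P\ge t$ on $(0,r_1]$ such that
\[
c_0\,\ell P\ge2P^m.
\]
Indeed, for $m>1$ take $P$ equal to a small constant. For $m<1$ take $P=1+(2/(c_0\ell))^{1/(1-m)}$. Extend $P$ to a continuous nonnegative function on $(0,\infty)$ that vanishes for $r\ge1$. Set
\[
U(r)=\frac{t^m}{2\lambda}+\int_0^rP(s)\,ds,
\]
and choose $r_2\le r_1$ with $\lambda U(r_2)\le t^m$.

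By \eqref{eq:drift}, the quantity $\lambda u-\I_xu+|Du|^m$ is at most $t^m-P^m\le0$ for $0<|x|\le r_2$. For $|x|\ge r_2$ it is at most some constant $C>0$. No smooth function touches $u$ from above at $0$, since $u(x)\ge u(0)+t|x|$ nearby. So $u$ is a subsolution of \eqref{eq:model} with $f(x)=C\min(|x|/r_2,1)$.

Let $v(0)=0$ and $v=C/\lambda$ elsewhere. This function is lower semicontinuous. It is a supersolution at $x\ne0$ because $f\le C$, and at $0$ because $\nu_0=0$ and $f(0)=0$. Yet $u(0)>v(0)$.\hfill$\Box$

\subsection{Proof of necessity in Theorem~\ref{thm:sharp}, $m=1$}

Here the compensator of a finite measure cancels the term $|Du|$ in one direction. Assume that $1/\ell_{\sigma,\omega}$ is integrable at $0$, and let
\[
\tilde\ell(r)=\omega(r)\int_{\sqrt r}^1s^{-\sigma}\,ds.
\]
Then $1/\tilde\ell$ is integrable at $0$ too. Indeed, for small $r$ we have $\tilde\ell\ge c\,\ell_{\sigma,\omega}$ if $\sigma\le1$, and $\tilde\ell\ge c\,r^{(3-\sigma)/2}$ if $\sigma>1$.

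Let $K=K_0+K_1\in\K(\sigma,\omega)$, where
\[
K_0(z)=\frac{\Lambda_0\,\1_{B\cap\{z_1<-1/2\}}(z)}{|z|^{N+\sigma}},\qquad
K_1(x,z)=\frac{\omega\big(\min(x_1,z_1^2-x_1)^+\big)\,\1_{B\cap\{z_1<0\}}(z)}{|z|^{N+\sigma}}.
\]
The constant $\Lambda_0$ is fixed by $\int|z_1|K_0\,dz=1$, so that $\int K_0\,dz\le2$. All jumps decrease $x_1$, and $K_1=0$ unless $0<x_1<z_1^2$.

Let $u=0$ for $x_1<0$ and $u=U(x_1)$ for $x_1\ge0$. Here $U$ is continuous, nondecreasing, $C^1$ on $(0,\infty)$ and eventually constant, with
\[
U(0)=1,\qquad U\le2,\qquad U'(r)=\frac4{\sqrt r}+\frac{A}{\tilde\ell(r)}\quad\text{on }(0,r_1].
\]
The constant $A$ is chosen below. For any $A>0$, such a $U$ exists if $r_1\le1/36$ is small enough.

Let $x_1=r\in(0,r_1]$. On the support of $\nu_x$, the integrand of $\I_xu(x)$ is at least $U'(r)|z_1|-2$. So $K_0$ contributes at least $U'(r)-4$. On the support of $K_1$ we have $|z_1|>\sqrt r$, so the integrand is at least $U'(r)|z_1|/2$. On the set $\{-z_1\ge|z|/2,\ 3\sqrt r\le|z|<1\}$ we have $K_1=\omega(r)|z|^{-N-\sigma}$. Thus $K_1$ contributes at least $c_1\tilde\ell(r)U'(r)\ge c_1A$, with $c_1=c_1(N,\sigma)>0$. Choosing $A=(2\lambda+4)/c_1$, we get
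\[
\lambda u-\I_xu+|Du|\le2\lambda+4-c_1A=0\quad\text{for }0<x_1\le r_1.
\]
The left side vanishes for $x_1<0$. For $x_1\ge r_1$ it is at most some $C>0$, because the measures $\nu_x$ have uniformly bounded mass there. No smooth function touches $u$ from above on $\{x_1=0\}$, since $U'(0^+)=\infty$. So $u$ is a subsolution with $f(x)=C\min(x_1^+/r_1,1)$.

The function $v=(C/\lambda)\1_{\{x_1>0\}}$ clearly satisfies the supersolution inequality where $x_1\ne0$. If $x_1=0$, a function touching $v$ from below has gradient $p=te_1$ with $t\ge0$. Then $\I(x,p,v)=t\int|z_1|K_0\,dz=|p|$, and so
\[
\lambda v(x)-\I(x,p,v)+|p|=0=f(x).
\]
Thus $v$ is a supersolution, while $u(0)=1>0=v(0)$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:nonuniq}(i)}

Let $\Lo$ be the operator with kernel $|z|^{-N-\sigma}$, which is a positive multiple of $-(-\Delta)^{\sigma/2}$. Since $\sigma>1$, it acts on functions of linear growth. By symmetry and scaling, for $x\ne0$,
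\[
(\Lo|\cdot|)(x)=c_\sigma|x|^{1-\sigma},\qquad c_\sigma=\int_{\R^N}\frac{|e_1+z|-1-z_1}{|z|^{N+\sigma}}\,dz\in(0,\infty).
\]

We first build the difference of the two solutions. With $m'=m/(m-1)$, define a $C^1$ function $W$ by
\[
W(r)=r-1-\frac1\lambda\quad(0\le r\le1),\qquad
W(r)=-\frac1\lambda\Big[\Big(1-\frac{\lambda}{m'}(r-1)\Big)^+\Big]^{m'}\quad(r\ge1).
\]
Then $\lambda W+(W')^m=0$ for $r\ge1$, and $-\lambda W=1+\lambda(1-r)$ for $r\le1$. Let $w=W(|x|)$. As $w-|x|$ is constant in $B$, we have $\Lo w=c_\sigma|x|^{1-\sigma}+h(x)$ in $B\setminus\{0\}$, with $h$ smooth in $B$. Choose $r_1<1/2$ such that $|x|^{\sigma-1}|h(x)|\le c_\sigma/2$ in $B_{r_1}$.

The function $G(s)=(s+1)^m-s^m$ is an increasing bijection from $[0,\infty)$ onto $[1,\infty)$. It is smooth with $G'>0$ on $(0,\infty)$, and $G(s)\ge ms^{m-1}$. Fix $s$ so large that
\begin{equation}\label{eq:s}
\kappa:=G(s)-1-\lambda>0,\qquad\kappa s-s^m\ge1+\lambda.
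\end{equation}
Let $\zeta\ge0$ be smooth and supported in $[0,r_1)$, with $\zeta(0)=\kappa$. Set
\[
k(x)=\frac{\zeta(|x|)\,|x|^{\sigma-1}}{c_\sigma+|x|^{\sigma-1}h(x)}\quad\text{in }B_{r_1},\qquad k=0\quad\text{elsewhere}.
\]
Then $0\le k\in C^{0,\sigma-1}$, $k(0)=0$, and $k\,\Lo w=\zeta(|x|)$ for $x\ne0$.

Define $V$ by $V=0$ on $[1,\infty)$ and $V'=G^{-1}(\zeta-\lambda W)$ on $[0,1]$. Since $V'(1)=G^{-1}(1)=0$, the function $V$ is $C^1$. It is smooth on $[0,1)$, with $V'(0)=s$. By construction,
\begin{equation}\label{eq:VW}
\lambda W+(V'+W')^m-(V')^m=\zeta\quad\text{on }(0,\infty).
\end{equation}
Let $u_1=V(|x|)$ and $u_2=u_1+w$, which are Lipschitz and compactly supported. For $x\ne0$, set
\[
f=\lambda u_1-k\,\Lo u_1+|Du_1|^m.
\]
By \eqref{eq:VW}, $u_2$ solves the same equation classically for $x\ne0$.

The function $u_1-s|x|$ is $C^{1,1}$ near $0$, so $\Lo u_1=sc_\sigma|x|^{1-\sigma}+O(1)$ there. Hence $f$ extends continuously to the origin, with $f(0)=\lambda u_1(0)-\kappa s+s^m$. By \eqref{eq:s},
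\[
\lambda u_1(0)>\lambda u_2(0)=\lambda u_1(0)-1-\lambda\ge f(0).
\]
Since $k(0)=0$, both functions satisfy the supersolution inequality at $0$. Both have a conical minimum there, so the subsolution condition is void. Thus $u_1\ne u_2$ are solutions.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:nonuniq}(ii)}

The kernel is modelled on a self-similar jump process that can both reach and leave its degeneracy set, a situation studied in \cite{Riv05}. The verification below is purely analytic.

Let $\alpha=(\sigma-1)/2$, and let $\xi(y)=1-|1+y_1|^\alpha$ for $y\in\R^N$. The sum $\xi(y)+\xi(-y)$ is positive for $0<|y_1|<1$ and negative for $|y_1|>2$. So there is an even probability density $\chi\in C_c^\infty(\R^N\setminus\{0\})$ with $\int\xi\chi\,dy=0$. Set
\[
E(s)=\int\big(e^{s\xi}-1\big)\chi\,dy=\int\big(e^{s\xi}-1-s\xi\big)\chi\,dy.
\]
The last integrand is nonnegative. Moreover, $\xi$ is bounded on the support of $\chi$ and takes positive values on a set of positive $\chi$-measure. Hence, for all $s>0$,
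\begin{equation}\label{eq:E}
E(s)\ge c\,s^2e^{cs},\qquad|E'(s)|\le C(1+1/s)E(s).
\end{equation}
For the second bound, use $|E'|\le Cs$ when $s\le1$, and $|E'|\le C(E+1)$ when $s\ge1$.

With $t=|x_1|$, define
\[
K(x,z)=\frac{\lambda}{E(t^\alpha)}\,t^{-N}\chi(z/t)\quad\text{if }t>0,\qquad K(x,z)=0\quad\text{if }t=0.
\]
This kernel is even in $z$. On its support, $|z|$ is comparable to $t$. Since $2\alpha=\sigma-1$, \eqref{eq:E} gives
\[
|z|^{N+\sigma}K\le C\,t\,e^{-ct^\alpha},\qquad|z|^{N+\sigma}|\partial_tK|\le C(1+t^\alpha)e^{-ct^\alpha}.
\]
Thus \eqref{eq:K} holds with $\omega(r)=r$.

Let $u=g(|x_1|^\alpha)$ with $g$ smooth and bounded. For $s=|x_1|^\alpha>0$, the evenness of $\chi$ gives
\[
\I_xu(x)=\frac{\lambda}{E(s)}\int\big[g\big(s(1-\xi(y))\big)-g(s)\big]\chi(y)\,dy.
\]
In particular, $w=e^{-|x_1|^\alpha}$ satisfies $\I_xw=\lambda w$ for $x_1\ne0$. Next take $g$ smooth and compactly supported, with $g(s)=2s$ near $0$, and call the corresponding function $u_0$. Since $\int\xi\chi\,dy=0$, we have $\I_xu_0=0$ for small $|x_1|$. Hence $f=\lambda u_0-\I_xu_0$ is a continuous function of $|x_1|$ which vanishes at $0$ and at infinity. So $f\in BUC(\R^N)$.

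For $0\le\tau\le1$, the bounded $\alpha$-H\"older function $u_\tau=u_0+\tau w$ solves $\lambda u-\I_xu=f$ classically for $x_1\ne0$. On $\{x_1=0\}$ we have $\nu_x=0$ and $\lambda u_\tau=\lambda\tau\ge0=f$, which is the supersolution inequality. Near this hyperplane $u_\tau\ge\tau+|x_1|^\alpha$, so the subsolution condition is void on it. Every $u_\tau$ is therefore a solution.\hfill$\Box$

\appendix
\section{Existence of solutions (Theorem~\ref{thm:wp})}

We follow Perron's method \cite{I87}. For $\phi\in C_b^2$, let
\[
\mathcal E[\phi](x)=\lambda\phi(x)-\I_x\phi(x)+H(x,D\phi(x)).
\]

\begin{lemma}\label{lem:cont}
Under (L1)--(L3) and (H1), $\mathcal E[\phi]$ is continuous for every $\phi\in C_b^2$.
\end{lemma}

\begin{proof}
For fixed $\xi$, the map $x\mapsto\I_\xi\phi(x)$ is continuous by dominated convergence. Let $g$ be the integrand of $\I_\xi\phi(x)$. On $B\times B$,
\[
|g(z)-g(z')|\le C(|z|+|z'|)|z-z'|,\qquad|z-z'|^2\le2c_r(z-z')\quad\text{for }r\le1.
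\]
On $B^c\times B^c$ we have $|g|\le C$ and $|g(z)-g(z')|\le C\min(|z-z'|,1)$. By (L1)--(L3) and the Cauchy-Schwarz inequality,
\[
|\I_\xi\phi(x)-\I_{\xi'}\phi(x)|\le C\big(\sqrt\ell+\ell+\omega_0\big)(|\xi-\xi'|)
\]
for $|\xi-\xi'|\le r_0$, uniformly in $x$.
\end{proof}

A function $u\in USC_b$ is a subsolution if and only if $\mathcal E[\phi](x)\le0$ whenever $\phi\in C_b^2$, $\phi\ge u$ and $\phi(x)=u(x)$. Necessity follows from Lemma~\ref{lem:point}. For sufficiency, let $\phi$ touch $u$ from above at $x$ in $B_\delta(x)$. Test with $\zeta\phi+(1-\zeta)u_n$, where $\zeta$ is a cut-off supported in $B_\delta(x)$ and equal to $1$ near $x$, and the $u_n\ge u$ are uniformly bounded $C_b^2$ functions converging pointwise to $u$. Then let $n\to\infty$. Supersolutions are characterized in the same way.

By (H0), large constants are supersolutions and their opposites are subsolutions. By Theorem~\ref{thm:comp}, the supremum $w$ of all subsolutions is bounded. Let $w^*$ and $w_*$ be its semicontinuous envelopes. For a point $x_0$, write $\rho(x)=|x-x_0|^2/(1+|x-x_0|^2)$.

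Suppose that $\phi\in C_b^2$ touches $w^*$ from above at $x_0$. Choose subsolutions $u_n$ and points $y_n\to x_0$ with $u_n(y_n)\to w^*(x_0)$. For $\eps>0$ and large $n$, the function $u_n-\phi-\eps\rho$ attains its maximum at a point $x_n$. These points tend to $x_0$ and the maxima tend to $0$. By Lemma~\ref{lem:cont}, $\mathcal E[\phi+\eps\rho](x_0)\le0$, and we let $\eps\to0$. So $w^*$ is a subsolution, and $w=w^*$.

Suppose that $\phi\in C_b^2$ touches $w_*$ from below at $x_0$, with $\mathcal E[\phi](x_0)<0$. Let $\tilde\phi=\phi-\eps\rho+\delta$, taking first $\eps$ and then $\delta$ small. By Lemma~\ref{lem:cont}, $\mathcal E[\tilde\phi]<0$ on $\{\eps\rho\le\delta\}$, and $\tilde\phi<w$ outside this set. Then $\max(w,\tilde\phi)$ is a subsolution that exceeds $w$ somewhere, a contradiction. So $w_*$ is a supersolution.

Theorem~\ref{thm:comp} now gives $w^*\le w_*$. Hence $w$ is a continuous solution, and it is the only one.\hfill$\Box$

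\end{document}
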